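\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}{Remark}[section]

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}

\begin{document}

\title[Automorphisms of prime order]{Riemann surfaces with an automorphism of prime order $p$ and a quotient of genus $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact Riemann surface with a group of automorphisms $P$ of prime order $p$, and let $h$ be the genus of $S/P$. For all $p$ and $h$, we determine exactly the topological types for which $S$ determines the covering $S\to S/P$. For $p>2h+1$ we also find the full automorphism groups: if $h\geq 1$, then $P$ is normal, apart from three families at Mersenne primes and $57$ sporadic cases. In particular, the classification known for genus $g<p$ extends to $g<(p-1)(p-2)/2$.
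\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The following notation is used throughout.\\
$S$ a compact Riemann surface of genus $g\geq 2$\\
$\aut(S)$ its full group of analytic automorphisms\\
$P$ a subgroup of $\aut(S)$ of prime order $p$\\
$h$ the genus of $S/P$, and $r=|\fix(P)|$\\
$\cP$ the set of subgroups of $\aut(S)$ of order $p$ with quotient of genus $h$\\
$C_n$, $A_n$, $S_n$ the cyclic, alternating and symmetric groups\\
$\AGL(1,q)$ the group of maps $z\mapsto \lambda z+b$ of $\F_q$, with $\lambda\neq0$\\
$M_g$ the moduli space of curves of genus $g$\\

The Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
2g-2=p(2h-2)+r(p-1).
\end{equation}
When $p>g$ it leaves only $h=0$ and $r\in\{3,4\}$. These surfaces were classified by Urz\'ua \cite{U}. His main theorem \cite[Section 6]{U} says that a surface with $r=4$ is determined by, and determines, a tiling and a set of pairs of residues, which encode the branch points and the monodromy of $S\to S/P$. He then computes $\aut(S)$, in which $P$ is normal except for three curves. The case $p=g+1$ has been studied further in \cite{AS,RR}, and $p=g-1$ in \cite{IJR}.

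A classification of this kind depends on two questions: whether the members of $\cP$ are conjugate in $\aut(S)$, and whether $P$ is normal. Conjugacy was proved for $h=0$ by Gonz\'alez-Diez \cite{GD}, and for $p>2h+1$ by Gromadzki, Weaver and Wootton \cite{GWW}. Examples with several such subgroups, or with non-conjugate ones, appear in \cite{RC,HPRR}. Normality was settled for $h=0$ by Wootton \cite{W}. For positive $h$, Leyton and Hidalgo \cite{LH} proved it when $p$ is large in terms of $h$ and $r$, and Schweizer \cite{Sc} when $p$ is large in terms of $h$ alone. His bound for groups with a fixed point is $p>6h+6$.

We answer the first question for every $p$, $h$ and $r$. Theorem \ref{main} in section \ref{s3} gives a necessary and sufficient condition on the topological type, and section \ref{s4} translates it into a parameterization. In sections \ref{s5} to \ref{s9} we answer the second question in the whole range $p>2h+1$, with or without fixed points. Theorem \ref{autos} lists every exception together with its automorphism group. As a consequence we obtain, for every $p\geq5$, the least genus in which a subgroup of order $p$ can fail to be normal. Many of the exceptional surfaces are well known, and our contribution is that the list is complete. For $p\leq 2h+1$ we do not list the non-normal cases, and give only the sharp inequality of Remark \ref{last}.

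\section{the theoretical framework}\label{s2}

Choose a generator $T$ of $P$, put $X=S/P$, and let $B\subset X$ be the branch set. The covering is described by a surjection $\chi:H_1(X\setminus B,\Z)\to\Z/p\Z$. Its values $m_1,\dots,m_r$ on small positive loops around the points of $B$ are nonzero and add up to zero. We call them the \emph{exponents}. They are the inverses modulo $p$ of the rotation numbers of $T$. Changing $T$ multiplies $\chi$ by a scalar.

The \emph{datum} $\cD(S,P)$ is the triple $(X,B,\chi)$, up to isomorphisms of $(X,B)$ and scalars. Two data are equal if and only if there is an isomorphism between the surfaces which carries one group to the other. The \emph{type} of $P$ is $(p,h,\mathbf m)$, where $\mathbf m$ is the multiset of exponents up to a scalar. By a theorem of Nielsen it is the topological type of the action.

Let $\aut(\cD)$ be the group of automorphisms $\sigma$ of $(X,B)$ such that $\chi\circ\sigma_*=c(\sigma)\chi$ for some scalar $c(\sigma)$. These are the automorphisms which lift to $S$, so there is an exact sequence
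\begin{equation}\label{ext}
1\to P\to N_{\aut(S)}(P)\to\aut(\cD)\to1,
\end{equation}
in which $\sigma$ acts on $P$ by $c(\sigma)$.

If a group $H$ acts on $S$ with signature $(\gamma;d_1,\dots,d_l)$, then $2g-2=|H|\mu$, where $\mu=2\gamma-2+\sum(1-1/d_i)\geq 1/42$. A signature $(0;a,b,c)$ is called \emph{triangular} and written $(a,b,c)$. Besides standard facts on coprime action and transfer \cite[Chapters 3--5]{I}, we use the following results.

\medskip
\noindent\textbf{(F1)} (Greenberg \cite{Gr}, Singerman \cite{Si}.) A general Fuchsian group of signature $(\gamma;p,\dots,p)$, with $l$ periods, is maximal unless $(\gamma,l)$ is $(0,3)$, $(0,4)$, $(1,1)$, $(1,2)$ or $(2,0)$. In the last four cases it is normal in every Fuchsian group containing it. A triangle group with distinct periods is maximal unless its signature is $(2,d,2d)$ or $(3,d,3d)$. The group $(d,d,c)$ has index $2$ in $(2,d,2c)$, and $(d,d,d)$ is normal in $(2,3,2d)$ with quotient $S_3$.

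\medskip
\noindent\textbf{(F2)} (Brauer--Reynolds \cite{BR}.) A nonabelian simple group of order divisible by $p$ and less than $p^3$ is $\PSL(2,p)$, or $\PSL(2,p-1)$ with $p$ a Fermat prime. We also use the list of nonabelian simple groups of order at most $33852$ \cite{At}. It consists of the groups $\PSL(2,q)$ with $4\leq q\leq37$, and of $A_7$, $\PSL(3,3)$, $\mathrm{PSU}(3,3)$, $\mathrm M_{11}$, $A_8$, $\PSL(3,4)$, $\mathrm{PSU}(4,2)$, $\mathrm{Sz}(8)$, of orders $2520$, $5616$, $6048$, $7920$, $20160$, $20160$, $25920$, $29120$. The only proper perfect central extension of $\PSL(2,p)$ is $\SL(2,p)$, and $\PSL(2,q)$ has none for $q=8,16,32$.

\medskip
\noindent\textbf{(F3)} (Dickson, Macbeath \cite{M}.) Let $p\geq5$, and call $(a,b,c)\in\F_p^3$ \emph{singular} if $a^2+b^2+c^2-abc=4$. Elements $x,y,z\in\SL(2,p)$ with $xyz=1$ and a singular triple of traces generate a solvable group. Every nonsingular triple is the triple of traces of such $x,y,z$, which are noncentral and unique up to simultaneous conjugation in $\GL(2,p)$. Their images in $\PSL(2,p)$ generate a dihedral group, $A_4$, $S_4$, $A_5$ or the whole group.

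\section{critical types and the main theorem}\label{s3}

We say that a multiset of $b$ nonzero residues modulo $p$ \emph{occurs in genus} $h\geq1$ if it is the multiset of exponents of an action of $C_p$ on a surface of genus $h$. Explicitly, its sum is zero and
$$2h-2=p(2\gamma-2)+b(p-1)\quad\text{for some integer }\gamma\geq0 .$$
A type $(p,h,\mathbf m)$ with $g\geq 2$ is called \emph{critical} if
\begin{itemize}
\item[(i)] $h\geq1$, and $\mathbf m$ consists of $p$ copies of a multiset $\mathbf m'$, possibly empty, which is contained in a multiset that occurs in genus $h$;
\item[(ii)] $(p,h,r)$ is neither $(3,1,3)$ nor $(5,2,0)$.
\end{itemize}
For instance, (i) fails if $p\nmid r$. It also fails if $p>2h+1$. Indeed, in that case no surface of genus $h\geq2$ has an automorphism of order $p$, while for $h=1$ only the empty multiset occurs, and $r=0$ would give $g=1$.

\begin{prop}\label{weak}
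Let $h\geq1$. If some $p$-subgroup $Q$ of $\aut(S)$ contains $P$ and another member $P'$ of $\cP$, then the type of $P$ satisfies \textup{(i)}.
\end{prop}

\begin{proof}
We may assume that $P'$ commutes with $P$. Indeed, if $P$ is not central in $Q$, then $C=C_Q(P)=N_Q(P)$ is a proper subgroup. So there is $x\in N_Q(C)\setminus C$, and we replace $P'$ by $xPx^{-1}\leq C$.

Point stabilizers are cyclic, so $P'$ acts freely on $\fix(P)$. It preserves the rotation numbers of $T$. Hence $\mathbf m$ consists of $p$ copies of a multiset $\mathbf m'$ indexed by $\fix(P)/P'$. Now $T$ induces an automorphism of order $p$ of $S/P'$, which has genus $h$. It fixes the image of $\fix(P)$ pointwise. The rotation numbers are unchanged, because $S\to S/P'$ is unramified along $\fix(P)$.
\end{proof}

\begin{prop}\label{small}
If $(p,h,r)$ is $(3,1,3)$ or $(5,2,0)$, then all members of $\cP$ are conjugate.
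\end{prop}

\begin{proof}
It suffices to consider distinct $P,P'\in\cP$ in one Sylow $p$-subgroup $Q$.

In the first case $g=4$. A group of order $27$ would have $\mu=2/9$, and so signature $(3,3,9)$. This is impossible, because $(xy)^3=x^3y^3$ in a group of order $27$. Thus $Q=P\times P'$, with signature $(0;3,3,3,3)$. Write its local monodromies additively as $x_1,\dots,x_4$. Since $r=3$, we may assume $x_1\in P$, $x_2\in P'$ and $x_3,x_4\notin P\cup P'$. Their sum is zero, which forces $x_3=x_4=x_1+x_2$. The M\"obius transformation acting as $(12)(34)$ on the branch points therefore changes the monodromy by the automorphism of $Q$ exchanging $x_1$ and $x_2$. So it lifts to $S$, and the lift conjugates $P$ to $P'$.

In the second case $g=6$. A $5$-group has $\mu\geq2/5$, so $Q=P\times P'$ with signature $(5,5,5)$. Its local monodromies $x_1,x_2,x_3$ satisfy only the relation $x_1+x_2+x_3=0$ over $\F_5$, so every permutation of the branch points lifts. The subgroups of order $5$ without fixed points are the three groups $\langle x_i-x_j\rangle$, and they are permuted transitively.
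\end{proof}

\begin{prop}\label{examples}
For every critical type there is a surface whose automorphism group has two non-conjugate subgroups of that type.
\end{prop}

\begin{proof}
Write $\mathbf m'=\{m_1,\dots,m_a\}$. Complete it by $n_1,\dots,n_c$ to a multiset occurring in genus $h$, with quotient genus $\gamma$. If $p=2$ and $a=0$, then $h\geq2$, and we choose $\gamma=1$, $c=2h-2$.

Let $E=(\Z/p\Z)^2$, with coordinate axes $P_1,P_2$. Let $\Gamma$ be a general Fuchsian group of signature $(\gamma;p,\dots,p)$ with $l=2a+c$ periods. This signature is hyperbolic, because $p^2\mu=p(2h-2)+pa(p-1)=2g-2$. Define $\Gamma\to E$ by sending the elliptic generators to
$$(m_1,0),\dots,(m_a,0),\quad(0,m_1),\dots,(0,m_a),\quad(n_1,n_1),\dots,(n_c,n_c),$$
and the hyperbolic generators, if $\gamma\geq1$, to a generating set of $E$. This is onto unless $\gamma=a=0$. In that case $p$ is odd and $c\geq3$, and we proceed as follows.

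If $c=3$, then $h=(p-1)/2$, and $p\geq7$ by (ii) and $g\geq2$. We take the Fermat curve of degree $p$, whose automorphism group is $E\rtimes S_3$. In $E$ there are $p-2\geq5$ subgroups of order $p$ without fixed points. As in the previous proof, the three groups $\langle x_i-x_j\rangle$ form a conjugacy class. So there is a second class, and this case is finished. If $c\geq4$, we send the elliptic generators instead to $(1,-1),(-1,1),(n'_3,n'_3),\dots,(n'_c,n'_c)$, where the $n'_j$ are nonzero with sum zero. For $c=4$ we take $n'_3=1$.

In each remaining case the kernel uniformizes a surface $S$ of genus $g$ on which $P_1$ and $P_2$ have the given type. If $\Gamma$ is maximal, then $\aut(S)=E$ and we are done. Note that $a+c\neq1$, and that $a+c\geq3$ if $\gamma=0$. By (F1), three cases are left. In each of them $E$ is normal in $\aut(S)$, and $\aut(S)/E$ acts on the general marked surface $Y=S/E$.

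\begin{itemize}
\item[-] $a=0$ and $(\gamma,l)=(1,2)$ or $(2,0)$. The only nontrivial automorphism of $Y$ is an involution with quotient of genus $0$, which exchanges the marked points if there are any. It acts as $-1$ on the first homology of the punctured surface. So $P_1$ and $P_2$ are normal.
\item[-] $a=0$ and $(\gamma,l)=(0,4)$. The automorphisms of $Y$ act on the marked points as the Klein four-group. With the monodromy $(1,-1)$, $(-1,1)$, $(1,1)$, $(-1,-1)$, they act on $E$ by diagonal matrices. Again $P_1$ and $P_2$ are normal.
\item[-] $a=1$ and $(\gamma,l)=(0,4)$. Then $h=(p-1)/2$ and $p\geq5$ by (ii), and we may choose $n_1=m_1$, $n_2=-2m_1$. An automorphism conjugating $P_1$ to $P_2$ would act as $(12)(34)$ on the marked points. It would then exchange the coordinates of $E$ and send $(m_1,m_1)$ to $(-2m_1,-2m_1)$, which is impossible.\qedhere
\end{itemize}
\end{proof}

\begin{teo}\label{main}
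Let $p$ be any prime, and let $\tau=(p,h,\mathbf m)$ be a type with $g\geq2$. The following are equivalent.
\begin{itemize}
\item[a)] $\tau$ is not critical.
\item[b)] For every $(S,P)$ of type $\tau$, each subgroup of $\aut(S)$ of order $p$ with quotient of genus $h$ is conjugate to $P$.
\item[c)] For all $(S,P)$ and $(S',P')$ of type $\tau$, we have $S\simeq S'$ if and only if $\cD(S,P)=\cD(S',P')$.
\end{itemize}
\end{teo}

\begin{proof}
Assume a). For $h=0$, statement b) is the theorem of \cite{GD}. For $h\geq1$ it follows from Sylow's theorem and Propositions \ref{weak} and \ref{small}. Assume b). An isomorphism $S'\to S$ can be composed with an automorphism of $S$ so that it carries $P'$ to $P$, and this gives c). Finally, c) implies a) by Proposition \ref{examples}.
\end{proof}

The case $h=0$, $r=4$ of c) is the main theorem of \cite{U}, written in terms of data instead of tilings.

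\section{a parameterization space}\label{s4}

The data of type $\tau$ form an irreducible normal variety $\cH_\tau$ of dimension $3h-3+r$, with a finite map to $M_g$ (see \cite{GH}).

\begin{cor}\label{param}
The map $\cH_\tau\to M_g$ is injective if and only if $\tau$ is not critical. If $g<(p-1)(p-2)/2$, then every type of genus $g$ has $p>2h+1$, and the disjoint union of the corresponding $\cH_\tau$ maps bijectively onto the locus of surfaces with an automorphism of order $p$.
\end{cor}

\begin{proof}
The first claim is Theorem \ref{main}. The bound on $g$ says that $2g-2<p(p-3)$. So $p\geq5$, and $2h+1<p$ by \eqref{rh}. A group of order $p^2$ would have $\mu\geq1-3/p$, giving $2g-2\geq p(p-3)$. Hence the subgroups of order $p$ are Sylow subgroups, and they are all conjugate.
\end{proof}

The bound on $g$ is sharp for every $p\geq5$. The Fermat curve has genus $(p-1)(p-2)/2$, and it has subgroups of order $p$ with $h=0$ and with $h=(p-1)/2$.

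\section{the numbers}\label{s5}

\emph{In sections \ref{s5} to \ref{s7} we assume that $h\geq1$, that $p>2h+1$, and that $P$ is not normal in $\aut(S)$.} Thus $p\geq5$ and $0\leq 2h-2\leq p-5$. We start by counting the fixed points of the conjugates of $P$, an approach which goes back to \cite{GWW,Sc}.

Let $H\leq\aut(S)$ contain $P$ as a non-normal subgroup. By Proposition \ref{weak}, each Sylow $p$-subgroup of $H$ contains exactly one member of $\cP$. So the members of $\cP$ in $H$ are conjugate in $H$, and $P$ normalizes none but itself. Their number is therefore $n=1+kp$ with $k\geq1$. Put $e=|N_H(P)|/p$, so that $|H|=pen$.

Call a period $d_i$ of $H$ \emph{marked} if the corresponding stabilizers contain a member of $\cP$. Let $t$ be the number of marked periods, and put
$$s=\sum_{\text{marked}}\frac p{d_i}\leq t,\qquad A=\mu+\frac sp=2\gamma-2+t+\sum_{\text{unmarked}}\Big(1-\frac1{d_i}\Big)>0 .$$
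For $t\geq1$ the last expression gives
\begin{equation}\label{area}
\begin{array}{ll}
A\geq t/6&\text{always},\\
A\geq t/4&\text{unless the signature is }(2,3,d),\\
A\geq t/3&\text{unless it is triangular with a period }2,\\
A\geq t/2&\text{unless it is triangular}.
\end{array}
\end{equation}

\begin{prop}\label{count}
Put $\delta=nA-(k+1)s$. Then $r=es$ and
\begin{equation}\label{key}
e\delta=2h-2\leq p-5 .
\end{equation}
If $t\geq2$, then the signature of $H$ is triangular.
\end{prop}

\begin{proof}
Distinct conjugates of $P$ have disjoint fixed sets, so $nr=\sum_{\text{marked}}|H|/d_i=ens$. Substituting $r=es$ and $2g-2=pen(A-s/p)$ in \eqref{rh} gives \eqref{key}. If $t\geq2$ and $A\geq t/2$, then $\delta\geq t(k(p-2)-1)/2\geq p-3$, which is too large.
\end{proof}

\begin{prop}\label{sylow}
$P$ is a Sylow subgroup of $\aut(S)$. If $p=5$, then $n\leq16$.
\end{prop}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $\aut(S)$ containing $P$. Then $P$ is normal, hence central, in $Q$, and $Q/P$ acts faithfully on $S/P$. If $h\geq2$, it follows that $Q=P$.

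Let $h=1$, as is always the case for $p=5$. For every $H$ as above we have $\delta=0$, so
$$\frac As=\frac{k+1}{kp+1}\leq\frac13 .$$
By \eqref{area} the signature is triangular and $k(p-6)\leq5$. If $p=5$, then $A/s>1/5$. Since $A/s$ is a multiple of $1/6$ for the signatures $(2,3,d)$, we get $A/s\geq1/4$ and $k\leq3$. In all cases $n-1<p^2$.

Suppose that $Q\neq P$, and take $P'\in\cP$ different from $P$. The $Q$-orbit of $P'$ has fewer than $p^2$ elements. So some $u\in Q$ of order $p$ normalizes, and hence centralizes, $P'$. Then $u\notin P$, and $u$ centralizes $H=\langle P,P'\rangle$. A sphere with three marked points has no automorphism of order $p$, so $u\in H$.

Let $R$ be a Sylow $p$-subgroup of $H$ containing $P$. It contains the central element $u$. The subgroup $C_R(P')$ is central in $H$, does not contain $P$, and has index less than $p^2$ in $R$. So $R=P\times C_R(P')$ is abelian. The transfer $H\to R/P$ sends $u$ to $u^{[H:R]}P\neq1$. It kills $P$, since every conjugate of an element of $P$ which lies in $R$ lies in $P$. Therefore it kills the conjugate $P'$ too, and so it is trivial. This is a contradiction.
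\end{proof}

So the marked periods are exactly those divisible by $p$. Let $L$ be the normal subgroup of $\aut(S)$ generated by all subgroups of order $p$, and let $O$ be the largest normal subgroup of $L$ of order prime to $p$. A minimal normal subgroup of $L/O$ has order divisible by $p$, so it contains all the Sylow $p$-subgroups and equals $L/O$. Thus $L/O$ is simple. Either $L=O\rtimes P$ with $[O,P]=O\neq1$, or $L/O$ is nonabelian.

\section{the solvable case}\label{s6}

\begin{prop}\label{solv}
Let $H=U\rtimes P\leq\aut(S)$ with $[U,P]=U\neq1$. Then one of the following holds.
\begin{itemize}
\item[a)] $p=2^f-1\geq7$ and $H=\AGL(1,2^f)$. The signature is $(2,p,p)$, $(p,p,p)$, or $(1;2)$ with $p\geq31$.
\item[b)] $p=5$, the signature is $(2,5,5)$, and $|U|=16$ or $32$.
\end{itemize}
Case \textup{b)} gives exactly two surfaces. They have genera $5$ and $9$, and $\aut(S)=H\rtimes C_2$ acts with signature $(2,4,5)$.
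\end{prop}

\begin{proof}
Here $e=|C_U(P)|$ and $n=[U:C_U(P)]$. For a prime $\ell$, choose a $P$-invariant Sylow $\ell$-subgroup $R$ of $U$. Then $C_R(P)$ is a Sylow subgroup of $C_U(P)$, so the $\ell$-part of $n$ is $[R:C_R(P)]\equiv1\pmod p$. If $k\leq3$, it follows that $n$ is a power of a single prime $\ell$. In that case $U=RC_U(P)$, so $U=[U,P]=R$ is an $\ell$-group.

Since $H$ maps onto $C_p$, we have $t\neq1$, and $t\geq2$ if $\gamma=0$. Proposition \ref{count} leaves three cases.
\begin{itemize}
\item[-] $t=3$. Then $\delta\geq k(p-3)-2\geq p-5$. Equality forces $k=1$ and the signature $(p,p,p)$.
\item[-] $t=2$, with one unmarked period $d$. Then $A=1-1/d$ and $\delta\geq(k(p-4)-3)/2$. So either $k\leq2$, or $p=5$, $k=3$ and the signature is $(2,5,5)$. If $k=2$, then $\ell$ is odd, so $d\geq3$ and $\delta\geq(4p-16)/3>p-5$. Thus $k\neq2$.
\item[-] $t=0$ and $\gamma\geq1$. Then $en\mu\leq p-5$ with $\mu\geq1/2$. So $e=k=1$, $p\geq11$, and the signature is $(1;d)$.
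\end{itemize}
Hence $n=p+1$ or $(p,n)=(5,16)$. In both cases $U$ is a $2$-group and $n=2^f$, where $f$ is the order of $2$ modulo $p$.

The abelian group $V=U/U'$ equals $[V,P]$, so $P$ fixes no nontrivial element of it. Therefore $C_U(P)\leq U'$, and every nontrivial $P$-invariant subgroup of $V$ has order at least $2^f=n$. It follows that $V$ is an irreducible $\F_2P$-module of order $2^f$ and that $U'=C_U(P)$. The normal subgroup $U'$ is then centralized by all conjugates of $P$, so it is central in $H$. Taking commutators shows that $U'$ is a quotient of $\Lambda^2V$ on which $P$ acts trivially.

The eigenvalues of $T$ on $V$ are the $\zeta^{2^i}$, where $\zeta$ has order $p$. If $p=2^f-1$, then $f$ is odd, so no two of them are mutually inverse. Hence $U'=1$ and $H=\AGL(1,2^f)$. Its nontrivial elements have orders $2$ and $p$, and we obtain a).

Now let $p=5$, and let $\Gamma$ be the triangle group $(2,5,5)$. Its commutator subgroup $\Gamma_0$ has index $5$. It is generated by five involutions $u_1,\dots,u_5$ with product $1$, which a generator of order $5$ permutes cyclically. Put $\Gamma_1=\Gamma_0'=\Gamma_0^2$ and $\Gamma_2=\Gamma_1^2[\Gamma_1,\Gamma]$. By the above, $V=\Gamma_0/\Gamma_1$, and the kernel of $\Gamma\to H$ lies between $\Gamma_2$ and $\Gamma_1$.

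A homomorphism $\varphi:\Gamma_1/\Gamma_2\to\F_2$ is determined by the $P$-invariant quadratic form $q(x)=\varphi(x^2)$ on $V$, which vanishes at each $u_i$. Put $\alpha=q(u_i+u_{i+1})$ and $\beta=q(u_i+u_{i+2})$. Then $0=q(u_1+\dots+u_4)=3\alpha+3\beta$. So the only possible nonzero form has $\alpha=\beta=1$, and $[\Gamma_1:\Gamma_2]\leq2$. This proves b).

The values $\alpha=\beta=1$ do define a nondegenerate form, namely half the weight on the even weight vectors of $\F_2^5$. Let $U$ be the corresponding extraspecial group of order $32$, and lift $T$ to an automorphism of $U$ of order $5$. Both lifts $u$ of $u_1$ are involutions, and one of them has $(uT)^5=1$. So $U\rtimes P$ is a quotient of $\Gamma$, and $[\Gamma_1:\Gamma_2]=2$. Finally, $\Gamma_1$ and $\Gamma_2$ are characteristic in $\Gamma$, hence normal in the maximal group $(2,4,5)=\Gamma\rtimes C_2$.
\end{proof}

\section{the nonsolvable case}\label{s7}

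In this section $\Sigma=L/O$ is a nonabelian simple group, and the numbers of section \ref{s5} refer to $H=L$.

\begin{prop}\label{quasi}
Either $p=7$, $g=17$ and $\aut(S)$ is a group of order $1344$ containing $\AGL(1,8)$, or $L$ is a perfect central extension of $\Sigma$. In the second case, either $\Sigma=\PSL(2,p)$, or $p=7$ and $L$ is $\PSL(2,8)$ or $\PSL(2,13)$ with signature $(2,3,7)$.
\end{prop}

\begin{proof}
We first bound the orders. Suppose that $p\geq13$, or that $p=11$ and $k\geq2$. Then $(k+1)/n\leq1/7$, so $\delta/n\geq t/6-t/7\geq1/42$ when $t\geq1$. When $t=0$ we have $\delta/n=\mu\geq1/42$. Hence \eqref{key} gives
$$|L|\leq42p(p-5).$$
If $p=11$ and $k=1$, then $\Sigma$ acts faithfully on its $12$ Sylow $11$-subgroups. The normalizer of an $11$-cycle in $S_{12}$ has order $110$, so $|\Sigma|\leq1320$. Thus $|\Sigma|\leq42p(p-5)$ for all $p\geq11$. For $p=5,7$ we apply the Castelnuovo--Severi inequality to two members of $\cP$, and get $g\leq2ph+(p-1)^2$. With the Hurwitz bound, this gives $|L|\leq2100$ and $|L|\leq5292$ respectively.

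Suppose that $P$ does not centralize $O$. Then Proposition \ref{solv} applies to $U=[O,P]$. If $p\geq31$, Burnside's transfer theorem gives $|\Sigma|\geq2p(p+1)$, so $|L|\geq2p(p+1)^2>42p(p-5)$. If $p=5$, then $g\leq9$ and $|L|\geq60\cdot16>84(g-1)$. Both are impossible. If $p=7$, then $g\leq17$ and $|L|\geq168\cdot8=84\cdot16$, which is the first alternative.

Otherwise $O$ is centralized by all conjugates of $P$, so it is central in $L$. Also $L'O=L$, so $L'$ contains every subgroup of order $p$, and $L$ is perfect. If $p=5$, the groups $A_6$ and $\PSL(2,11)$ are excluded, since they have $n=36$ and $n=66$. By (F2) and our bounds, the only candidates besides $\PSL(2,p)$ are the following.
$$\begin{array}{c|ccccc}
\Sigma&\PSL(2,8)&\PSL(2,13)&A_7&\PSL(2,16)&\PSL(2,32)\\ \hline
p&7&7&7&17&31\\
n&36&78&120&120&528\\
e/|O|&2&2&3&2&2\\
n/6-k-1&0&1&2&12&70
\end{array}$$

Let $t=0$, so that $\mu\leq p(p-5)/|\Sigma|$. For $p=7$ this is at most $1/36$, and the signature would be $(2,3,7)$, which has $t=1$. For the last two groups it is at most $1/20$, and the signature would be $(2,3,7)$, $(2,3,8)$ or $(2,4,5)$. But there $L=\Sigma$ has no element of order $4$ or $7$.

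So $t\geq1$ and $\delta\geq t(n/6-k-1)$. Then \eqref{key} excludes the last three groups. For $\PSL(2,13)$ it forces $O=1$, $s=t=1$ and $A=1/6$, which is the signature $(2,3,7)$. For $L=\PSL(2,8)$, any other signature has $A\geq t/4$ and so $\delta\geq3$, which is too large.
\end{proof}

\begin{prop}\label{sigs}
Let $\Sigma=\PSL(2,p)$. If $p=5$, then $L$ is $A_5$ or $\SL(2,5)$, with signature $(3,3,5)$, $(3,5,5)$ or $(5,5,5)$. If $p\geq7$, then $L=\PSL(2,p)$, and the signature and the prime are as follows.
$$\begin{array}{l|l@{\qquad}l|l}
(2,4,7),\ (3,3,7),\ (2,7,7)&7&(2,3,10)&19\\
(2,3,p)&11,13,17,19&(2,4,5)&31\\
(2,3,7)&13,29,41,43,71&(3,3,4)&7,17\\
(2,3,8)&17,31&(2,5,5)&11\\
(2,3,9)&17,19&&
\end{array}$$
\end{prop}

\begin{proof}
Here $k=1$ and $\delta=(p+1)A-2s$. The only involution of $\SL(2,p)$ is central, so a triangular signature of this group has no period $2$.

If $p=5$, then $A=s/3$. The solutions are the three stated signatures together with $(2,3,10)$, $(2,5,6)$ and $(2,5,10)$. The last three are impossible for $\SL(2,5)$ by the previous remark, and for $A_5$ by the orders of its elements.

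Let $p\geq7$ and $L=\SL(2,p)$, so that $e=p-1$. If $t\geq1$, then $A\geq t/3$ and $\delta\geq(p-5)/3$. If $t=0$, then $\mu\geq1/12$ and $e\delta\geq(p^2-1)/12$. In both cases $e\delta>p-5$, a contradiction.

So $L=\PSL(2,p)$, $e=(p-1)/2$ and $s=t$, and each unmarked period divides $(p-1)/2$ or $(p+1)/2$. Condition \eqref{key} becomes
$$0\leq(p+1)A-2t\leq\frac{2(p-5)}{p-1}.$$
This excludes $t=3$, and for $t=2$ it leaves only $(2,7,7)$. For $t=1$ it reads $2/(p+1)\leq A\leq4(p-3)/(p^2-1)$. If $p=7$ we get $(2,4,7)$ and $(3,3,7)$. If $p\geq11$ we get $(2,3,p)$ with $p\leq19$, since $\PSL(2,11)$ has no element of order $4$.

For $t=0$ it reads $\mu\leq2(p-5)/(p^2-1)\leq1/10$. The signatures with $\mu\leq1/10$ are $(2,3,d)$ with $7\leq d\leq15$, $(2,4,5)$, $(2,4,6)$, $(3,3,4)$ and $(2,5,5)$. For $(2,3,d)$ with $d=7,8,9,10$, the inequality gives $p\leq73,41,29,23$ respectively, and for $d\geq11$ it gives $p\leq19$. For the other four signatures it gives $p\leq31,17,17,11$. The requirement $p\equiv\pm1\pmod{2d_i}$ for every period $d_i$ leaves the stated primes.
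\end{proof}

\section{the exceptional surfaces}\label{s8}

It remains to decide which of these actions exist, to count the surfaces, and to compute their groups. In each case $g$ is given by the Riemann--Hurwitz formula and $h$ by $2h-2=e\delta$.

\begin{prop}\label{linear}
The actions of Proposition \ref{sigs} all exist, except for $\SL(2,5)$ with signature $(3,3,5)$ or $(5,5,5)$. The numbers of surfaces and their automorphism groups are those in the appendix.
\end{prop}

\begin{proof}
Let $\Gamma$ be the triangle group. By (F3), its torsion-free normal subgroups with quotient $\PSL(2,p)$ correspond to the generating trace triples of the right orders, up to changing two signs. Elements of orders $2,3,4,p$ have traces $0,\pm1,\pm\sqrt2,\pm2$. For an element order $d\neq p$, there are two traces up to sign if $d=5,8,10$, and three if $d=7,9$.

A triple $(0,1,c)$ is singular only for $c^2=3$, which means order $6$. A triple $(0,\sqrt2,c)$ is singular only for $c^2=2$. A triple $(1,1,c)$ is singular only for $c=2,-1$, and $(c,2,2)$ only for $c=2$. So for our signatures $(2,3,d)$ and $(2,4,d)$ there is one nonsingular class for each pair $\pm c$ of traces of order $d$. For the others, apart from $(2,5,5)$, the nonsingular classes are
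$$\begin{array}{c|ccccc}
\text{signature}&(3,3,4)&(3,3,p)&(2,7,7)&(3,5,5)&(5,5,5)\\ \hline
\text{traces}&(1,1,\pm\sqrt2)&(1,1,-2)&(0,2,2)&(\pm1,2,2)&(-2,-2,-2).
\end{array}$$
All these generate $\PSL(2,p)$. Indeed, a dihedral group would need two periods $2$. Proper subgroups $A_4,S_4,A_5$ are excluded by the orders of their elements, and by the fact that $S_4$ is not generated by elements of order $3$.

For $(2,5,5)$ and $p=11$, the triples are $(0,b,c)$ with $b,c\in\{3,4\}$. They are nonsingular, and $xy^2$ has trace $bc$. If $b\neq c$, then $xy^2$ has order $3$ in $\PSL(2,11)$, and the group generated is $A_5$. If $b=c$, it has order $11$ or $6$, and the group is $\PSL(2,11)$. So there are two classes.

In $\SL(2,5)$, elements of orders $3$ and $5$ have traces $-1$ and $2$. Of the three resulting triples, only $(-1,2,2)$ is nonsingular.

If the periods are distinct, then $\Gamma$ is maximal and $\aut(S)=L$. Otherwise, each class found above is invariant under the permutations of equal periods. So its kernel is normal in $\Gamma^+=(2,d,2c)$ when $\Gamma=(d,d,c)$ with $c\neq d$, and in $\Gamma^+=(2,3,10)$ when $\Gamma=(5,5,5)$. These groups are maximal by (F1), so $\aut(S)$ is the corresponding quotient of $\Gamma^+$. A maximal Fuchsian group is its own normalizer, so distinct kernels give distinct surfaces.

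Suppose that $L$ is simple and has index $2$. Then $\aut(S)$ is $L\times C_2$ or $\PGL(2,p)$, and it has an element of order $2c$ outside $L$. This excludes $L\times C_2$ for $(p,c)=(7,4),(11,2)$. It excludes $\PGL(2,p)$ for $c=p$ and for $(p,c)=(7,2),(17,4)$. For $(3,5,5)$, the extra automorphism exchanges the classes of the two generators of order $5$, so it acts as an inner automorphism exactly when they are conjugate in $A_5$. Two noncommuting unipotent matrices whose product has trace $a$ are conjugate in $\SL(2,p)$ exactly when $2-a$ is a square. Hence $a=1$ gives $A_5\times C_2$ and $a=-1$ gives $S_5$.

For $(5,5,5)$, the generator of order $10$ maps to a transposition of $S_3$. It centralizes an element of order $5$, so it acts on $A_5$ as an inner automorphism. Hence $\aut(S)=A_5\times S_3$.
\end{proof}

\begin{prop}\label{mersenne}
Let $p=2^f-1\geq31$ be prime and $H=\AGL(1,2^f)$. The actions of Proposition \ref{solv} give the following surfaces.
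\begin{itemize}
\item[1)] Signature $(2,p,p)$, $g=\frac{p(p-3)}4$, $h=\frac{p-3}4$. There are $\frac{p-1}{2f}$ surfaces, and $\aut(S)=H$.
\item[2)] Signature $(1;2)$, $g=1+\frac{p(p+1)}4$, $h=\frac{p+5}4$. There is one surface for each pair of an elliptic curve $Y$ and a nonzero homomorphism $\lambda:H_1(Y,\Z)\to\Z/p\Z$, up to isomorphism and $\lambda\sim2\lambda$. Always $\aut(S)=H$.
\item[3)] Signature $(p,p,p)$, $g=\frac{p^2-2p-1}2$, $h=\frac{p-3}2$. There are $\frac{p^2-1}{6f}$ surfaces. For $\frac{p-1}f$ of them $\aut(S)=H\times C_2$, and for the others $\aut(S)=H$.
\end{itemize}
For $p=7$, the signature $(2,7,7)$ gives only the Macbeath curve, with group $\PSL(2,8)$. The signature $(7,7,7)$ gives two surfaces with group $H\times C_2$ and the two Hurwitz surfaces of genus $17$.
\end{prop}

\begin{proof}
Two noncommuting elements of $H$ generate it, and their commutator is an involution. Such a pair is determined up to conjugation by its multipliers, which can be any pair other than $(1,1)$. The outer automorphism group of $H$ has prime order $f$, and is generated by the Frobenius map, which squares the multipliers. Our three Fuchsian groups have two generators each. So the pairs $(S,H)$ correspond to the orbifolds $S/H$ equipped with a multiplier character $\lambda$, up to isomorphism and Frobenius. In case 1) the character is $(1,\lambda_1,\lambda_1^{-1})$ with $\lambda_1\neq1$. In case 2) it is any nontrivial character. In case 3) it is a triple of nontrivial multipliers with product $1$.

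An automorphism of the orbifold lifts exactly when it sends $\lambda$ to a Frobenius conjugate. If it fixes $\lambda$, its lifts act on $H$ as inner automorphisms.

Let $p\geq31$. The group $\PSL(2,p)$ has dihedral Sylow $2$-subgroups, so it does not contain $H$. Propositions \ref{solv} and \ref{quasi} then give $L=H$. So $H$ is normal in $\aut(S)$ and is determined by $S$. The order of an automorphism of the orbifold divides $12$, while $f\geq5$. Hence an automorphism which lifts must fix $\lambda$. In case 1) only the identity does so. The same holds in case 2), since an automorphism of order $2$ or $3$ of an elliptic curve has no eigenvalue $1$ on $H_1(Y,\F_p)$. In case 3) a transposition does so when two multipliers agree, and the three cannot all agree. There are $p-1$ unordered triples with a repetition and $(p-1)(p-5)/6$ without one. Frobenius acts freely on the unordered pairs and triples, which gives the numbers stated.

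Let $p=7$. There is a single pair $(S,H)$ of signature $(2,7,7)$. The Macbeath curve provides one, since it has genus $7$ and $H<\PSL(2,8)$. For $(7,7,7)$ there are four pairs, whose multipliers have exponents $\{1,1,5\}$, $\{6,6,2\}$, $\{1,2,4\}$ and $\{3,5,6\}$. All have $g=17$ and $r=3$. If such an $S$ is a Hurwitz surface, then $\aut(S)$ has $s=1$, and so $e=3$. The first two surfaces admit $H\times C_2$, so for them $e$ is even and they are not Hurwitz surfaces. As above, they have $L=H$, they are distinct, and $\aut(S)=H\times C_2$. There are two Hurwitz surfaces of genus $17$, with group $C_2^3\cdot\PSL(2,7)$ (see \cite{C}). This group contains $H$, so they account for the other two pairs.
\end{proof}

The surfaces in 1) carry the regular embeddings of the complete graph on $2^f$ vertices, which were enumerated in \cite{JJ}.

\section{full automorphism groups}\label{s9}

For $h=0$, Wootton \cite{W} proved that $P$ is normal in $\aut(S)$ with the following exceptions: one curve of genus $2$ and one of genus $3$ for $p=3$, the Bring curve for $p=5$, the Klein curve for $p=7$, the Fermat curve of degree $p$, and a family of genus $(p-1)^2$. For positive $h$ the result is as follows.

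\begin{teo}\label{autos}
Let $h\geq1$ and $p>2h+1$. Then $P$ fails to be normal in $\aut(S)$ exactly when
\begin{itemize}
\item[a)] $p\geq31$ is a Mersenne prime and $S$ belongs to one of the three families of Proposition \ref{mersenne}, or
\item[b)] $(S,p)$ is one of the $57$ pairs in the appendix.
\end{itemize}
In these cases $\aut(S)$ is the group stated there. In all other cases $\aut(S)$ is the extension \eqref{ext} of $\aut(\cD)$ by $P$, and it equals $P\rtimes\aut(\cD)$ if $h\geq2$ or $g<(p-1)(p-2)/2$.
\end{teo}

\begin{proof}
Suppose that $P$ is not normal. By the end of section \ref{s5}, the surface is described by Proposition \ref{solv} or by Propositions \ref{quasi} and \ref{sigs}. These surfaces were determined in Propositions \ref{solv}, \ref{linear} and \ref{mersenne}. The three with $p=7$ and $L=\PSL(2,13)$ are the same as those with $p=13$ and signature $(2,3,7)$. Conversely, in every listed group the subgroups of order $p$ are non-normal Sylow subgroups.

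If $P$ is normal, then \eqref{ext} describes $\aut(S)$. Under either of the last two conditions $p$ does not divide $|\aut(\cD)|$, so the extension splits by the Schur--Zassenhaus theorem.
\end{proof}

Reading off the values of $h$ gives an improvement of the bound $p>6h+6$ of \cite{Sc}, with no hypothesis on fixed points.

\begin{cor}
Let $h\geq1$ and $p>4h+3$. Then $\cP=\{P\}$, unless $(p,h)$ is $(11,1)$, $(13,2)$ or $(29,6)$. The conclusion can fail for $p=4h+3$ whenever this is a Mersenne prime.
\end{cor}

\begin{cor}
For $p\geq5$, let $\nu(p)$ be the least $g\geq2$ such that some $\aut(S)$ has a non-normal subgroup of order $p$. Then
$$\begin{array}{c|cccccccccc}
p&5&7&11&13&17&19&29&41&43&71\\ \hline
\nu(p)&4&3&26&14&52&96&146&411&474&2131.
\end{array}$$
For Mersenne primes $p\geq31$ we have $\nu(p)=p(p-3)/4$. For every other prime, $\nu(p)=(p-1)(p-2)/2$.
\end{cor}

\begin{proof}
The Fermat curve gives $\nu(p)\leq(p-1)(p-2)/2$. In smaller genus $p>2h+1$ by Corollary \ref{param}, so Wootton's list and Theorem \ref{autos} apply.
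\end{proof}

\begin{obs}\label{last}
Let $p\geq13$ and $h\geq1$ be arbitrary, and let the type of $P$ be non-critical. The identities $r=es$ and $e\delta=2h-2$ depend only on Proposition \ref{weak}, so they still hold. If $P$ is not normal, then \eqref{area} gives $\delta\geq s(k(p-6)-5)/6\geq s(p-11)/6$, and so
$$(p-11)\,r\leq12(h-1).$$
For every $p\geq 13$ equality holds on the modular curve $X(p)$, where $r=(p-1)/2$ and $h=(p-5)(p-7)/24$.
\end{obs}

\section{appendix}\label{s10}

The table lists the sporadic cases of Theorem \ref{autos}. The signature is that of the group $L$ generated by the subgroups of order $p$. The last column is the number of surfaces, and $2^{1+4}$ is the extraspecial group of section \ref{s6}.

{\small
$$\begin{array}{|r|r|r|l|l|l|c|}\hline
p&h&g&L&\text{signature}&\aut(S)&\#\\ \hline
5&1&5&C_2^4\rtimes C_5&(2,5,5)&L\rtimes C_2&1\\
&1&9&2^{1+4}\rtimes C_5&(2,5,5)&L\rtimes C_2&1\\
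&1&5&A_5&(3,3,5)&L\times C_2&1\\
&1&9&A_5&(3,5,5)&L\times C_2&1\\
&1&9&A_5&(3,5,5)&S_5&1\\
&1&13&A_5&(5,5,5)&L\times S_3&1\\
&1&17&\SL(2,5)&(3,5,5)&L\rtimes C_2&1\\ \hline
7&1&7&\PSL(2,8)&(2,3,7)&L&1\\
&1&10&\PSL(2,7)&(2,4,7)&L&1\\
&1&19&\PSL(2,7)&(2,7,7)&L\times C_2&1\\
&2&8&\PSL(2,7)&(3,3,4)&\PGL(2,7)&2\\
&2&14&\PSL(2,13)&(2,3,7)&L&3\\
&2&17&\PSL(2,7)&(3,3,7)&L\times C_2&1\\
&2&17&\AGL(1,8)&(7,7,7)&L\times C_2&2\\
&2&17&C_2^3\cdot\PSL(2,7)&(2,3,7)&L&2\\ \hline
11&1&26&\PSL(2,11)&(2,3,11)&L&1\\
&4&34&\PSL(2,11)&(2,5,5)&\PGL(2,11)&2\\ \hline
13&2&14&\PSL(2,13)&(2,3,7)&L&3\\
&2&50&\PSL(2,13)&(2,3,13)&L&1\\ \hline
17&4&52&\PSL(2,17)&(2,3,8)&L&2\\
&5&69&\PSL(2,17)&(2,3,9)&L&3\\
&5&133&\PSL(2,17)&(2,3,17)&L&1\\
&7&103&\PSL(2,17)&(3,3,4)&L\times C_2&2\\ \hline
19&6&96&\PSL(2,19)&(2,3,9)&L&3\\
&7&115&\PSL(2,19)&(2,3,10)&L&2\\
&7&196&\PSL(2,19)&(2,3,19)&L&1\\ \hline
29&6&146&\PSL(2,29)&(2,3,7)&L&3\\ \hline
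31&11&311&\PSL(2,31)&(2,3,8)&L&2\\
&13&373&\PSL(2,31)&(2,4,5)&L&2\\ \hline
41&11&411&\PSL(2,41)&(2,3,7)&L&3\\ \hline
43&12&474&\PSL(2,43)&(2,3,7)&L&3\\ \hline
71&31&2131&\PSL(2,71)&(2,3,7)&L&3\\ \hline
\end{array}$$}

\end{document}
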